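# Classical transport sets a lower bound on out-of-time-order correlator growth in porous crystals

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** The out-of-time-order correlator (OTOC) of position and momentum quantifies how strongly a trajectory depends on its starting point. It was recently proposed that nuclear magnetic resonance (NMR) with a modulated gradient spin echo (MGSE) sequence measures this correlator for water in the metal–organic framework MOF-808. Here we determine what diffusion data imply about the OTOC for Brownian motion in an arbitrary smooth periodic potential. The diffusion spectrum reports the mean of the commutator rather than its mean square, and no gradient experiment of finite precision can bound the OTOC from above. Transport does, however, bound it from below. In every crystal with the mirror planes of MOF-808, the OTOC grows exponentially at a rate $\lambda\ge(D_0-D_\infty)/8a^2$, where $D_0$ and $D_\infty$ are the short- and long-time diffusivities and $a$ is the lattice constant. This bound is optimal up to a numerical factor at every tortuosity. For crystals of any symmetry and dimension, we obtain a second bound that contains only the second and fourth cumulants of the molecular displacement. Any frequency dependence of the intracrystalline diffusion spectrum therefore certifies exponential OTOC growth, at a minimum rate that can be evaluated without knowing the potential.

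**Keywords**: out-of-time-order correlator, time-dependent diffusion, generalized Lyapunov exponent, tortuosity, nuclear magnetic resonance

## I. INTRODUCTION

Transport coefficients are measured routinely, whereas sensitivity to initial conditions is difficult to observe. The OTOC expresses this sensitivity as a squared commutator [1,2], and there is long-standing interest in relating it to diffusion. Relations involving the butterfly velocity have been proposed for quantum matter [3,4]. In deterministic billiards, the diffusivity is tied to the Lyapunov exponent through the fractal dimension of the hydrodynamic modes [5]. These relations require a second dynamical quantity that a diffusion experiment does not supply. An attempt to infer microscopic chaos from Brownian trajectories alone [6] was countered by nonchaotic models with similar statistics [7].

Porous crystals offer a setting in which the question can be posed exactly. Fricke et al. [8] measured MGSE diffusion spectra [9] of water in MOF-808 and identified the echo attenuation with a position–momentum OTOC. They derived no relation between the spectrum and a growth rate. On the theoretical side, Tănase-Nicola and Kurchan wrote the moments of the sensitivity of a Langevin equation as an eigenvalue problem [10], and their large deviations are well studied [11]. Elworthy and Rosenberg showed that the first moment cannot decay exponentially on a compact space with noncontractible loops [12]. For a crystal, this gives $\lambda\ge0$. To our knowledge, no positive lower bound in terms of measured transport coefficients has been available.

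Here, we prove such bounds, with constants that do not depend on the potential. We first identify the quantity that the echo measures and show that a direct measurement of the OTOC is impossible. We then derive a sum rule that forces the OTOC to grow whenever the framework hinders diffusion. The sum rule yields a bound for arbitrary crystals, Eq. (13), and a bound for the symmetry of MOF-808 that requires only the diffusion spectrum and the lattice constant, Eq. (16).

## II. METHODS

### A. Model

A molecule moves in $d$ dimensions according to

$$dx=-D_0\nabla U(x)\,dt+\sqrt{2D_0}\,dW, \tag{1}$$

where $W$ is a Wiener process and $U$ is the potential of mean force in units of $k_BT$. We assume that $U$ is smooth and periodic. Its walls may be arbitrarily high and steep. Angle brackets denote an average over the noise and over the equilibrium density on the unit cell, which is proportional to $e^{-U}$.

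For a fixed noise history, $x(t)$ is a function of the starting point, and $\hat p=-i\hbar\nabla$ displaces that point. Hence $[x_i(t),\hat p_j]=i\hbar J_{ij}(t)$, where $J=\partial x(t)/\partial x(0)$ is the Poisson bracket $\{x(t),p(0)\}$ invoked in Ref. [8]. The OTOC and its growth rate are

$$C(t)=\frac1d\langle|J(t)|^2\rangle,\qquad \lambda=\lim_{t\to\infty}\frac{\ln C(t)}{t}. \tag{2}$$

In the convention of Ref. [8], $\lambda=2\lambda_L$. For matrices we write $A\!:\!A'=\mathrm{tr}\,A^TA'$ and $|A|^2=A\!:\!A$. For fields we write $\|A\|^2=\langle|A|^2\rangle$ and $\delta A=A-\langle A\rangle$.

### B. Measured quantities

A gradient waveform with wave vector $q(t)$ produces the echo $\langle\exp(i\int q\cdot dx)\rangle$. Its second cumulant gives the time-dependent diffusion tensor $D(t)=\frac12\frac{d}{dt}\langle\Delta x\otimes\Delta x\rangle$, or equivalently the MGSE spectrum $D(\omega)$ [9]. With $D_\infty$ the long-time limit, we define

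$$\Sigma=\frac{D_\infty}{D_0},\qquad \Theta=\mathrm{tr}(\Sigma-\Sigma^2),\qquad X=\int_0^\infty\mathrm{tr}\,[D(t)-D_\infty]\,dt. \tag{3}$$

In a cubic crystal $\Sigma=\sigma I$, where $1/\sigma$ is the tortuosity, and we treat $D$ as a scalar.

The fourth cumulant of the displacement along a unit vector $e$ grows as $24D_0B_e\,t$. The Burnett coefficient $B_e$ thus sets the $1/t$ tail of the diffusional kurtosis [13]. We denote its average over directions by $B$. Both $X$ and $B$ are squared lengths.

In the derivations we set $D_0=1$. The generator $L=\nabla^2-\nabla U\cdot\nabla$ then satisfies $\langle fLf'\rangle=-\langle\nabla f\cdot\nabla f'\rangle$ for periodic $f,f'$, and $\langle\nabla f\rangle=\langle f\nabla U\rangle$.

## III. RESULTS

### A. Echo attenuation and the OTOC

The mean displacement from a starting point $x$ is $y_t(x)=-\int_0^te^{sL}\nabla U\,ds$. Itô's formula gives

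$$e\cdot D(t)e=1-\langle(e\cdot\Delta x)\,\partial_eU(x(t))\rangle .$$

By time-reversal symmetry, the right side equals $1+\langle(e\cdot y_t)\partial_eU\rangle=1+\langle\partial_e(e\cdot y_t)\rangle$. Since the noise average of $J$ is $I+\partial y_t/\partial x$,

$$\frac{D(t)}{D_0}=\langle J(t)\rangle=I-\int_0^t\langle\nabla U\otimes e^{sL}\nabla U\rangle\,ds. \tag{4}$$

In the eigenmodes of $L$, each diagonal element of $D(t)-D_\infty$ is a positive sum of decaying exponentials. The spectrum $D(\omega)$ therefore rises monotonically from $D_\infty$ to $D_0$.

Equation (4) is a form of the fluctuation–dissipation theorem. It shows that MGSE measures the *mean* commutator, so that

$$C(t)=\frac{|D(t)|^2}{dD_0^2}+\frac1d\langle|J-\langle J\rangle|^2\rangle. \tag{5}$$

The measured term never exceeds one, and all growth resides in the variance.

More elaborate sequences cannot recover this variance. Take any three-dimensional crystal, any times $t,T>0$ and any $\epsilon>0$. In the Supplementary Text we construct a second crystal with the same space group and three properties:

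1. Every gradient echo of duration at most $T$, including multidimensional exchange experiments, changes by less than $\epsilon$.
2. The tensor $D_\infty$ changes by at most a factor $e^{\epsilon}$.
3. Both $C(t)$ and $\lambda$ exceed $1/\epsilon$.

Without prior control of the fine structure of $U$, diffusion data can thus provide only lower bounds.

### B. A sum rule linking transport and OTOC growth

The sensitivity obeys $\dot J=-HJ$, where $H$ is the Hessian of $U$ along the path. For a periodic field $A$ of symmetric matrices, Itô's formula shows that the noise average of $J^TA(x(t))J$ is $e^{t\mathcal L}A$. Here

$$\mathcal LA=LA-HA-AH,\qquad Q(A)\equiv\langle A\!:\!\mathcal LA\rangle=-\|\nabla A\|^2-2\langle\mathrm{tr}\,AHA\rangle . \tag{6}$$

This is the operator of Ref. [10], which is self-adjoint for Eq. (1). Jensen's inequality for its spectral measure gives

$$\|A\|^2e^{tQ(A)/\|A\|^2}\le\langle A\!:\!e^{t\mathcal L}A\rangle\le d\,C(t)\sup|A|^2 . \tag{7}$$

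Conversely, $d\,C(t)=\langle I\!:\!e^{t\mathcal L}I\rangle$ grows no faster than the top eigenvalue of $\mathcal L$ allows. The limit in Eq. (2) therefore exists, and

$$\lambda=\max_A\,Q(A)/\|A\|^2. \tag{8}$$

We build a trial field from the harmonic coordinates of homogenization theory [14]. Let $\chi=\lim_{t\to\infty}y_t$, the periodic solution of $L\chi=\nabla U$ with zero mean. Then $\Phi=x+\chi$ satisfies $L\Phi=0$. Define

$$F_{ij}=\partial_i\Phi_j,\qquad G=F^TF,\qquad h^e=Fe,\qquad \rho_e=|h^e|^2=e\cdot Ge .$$

The current $e^{-U}h^e$ has no divergence, so $\langle h^e\cdot\nabla f\rangle=0$ for every periodic $f$. Taking $f=\chi_j$ and using Eq. (4), we find

$$\langle F\rangle=\langle G\rangle=\Sigma,\qquad\|\delta F\|^2=\Theta,\qquad\|\nabla\chi\|^2=\mathrm{tr}(I-\Sigma),\qquad\|\chi\|^2=X. \tag{9}$$

In particular, $\Theta>0$ unless $U$ is constant.

Differentiating $L\Phi=0$ gives $LF=HF$, and hence $\mathcal L(FF^T)=2\sum_k\partial_kF\,\partial_kF^T$. It follows that

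$$Q(FF^T)=2\sum_k\|F^T\partial_kF\|^2\ge\tfrac12\|\nabla G\|^2,$$

because $\partial_kG$ is twice the symmetric part of $F^T\partial_kF$. Since $|FF^T|=|G|$, Eq. (8) yields

$$\|\nabla G\|^2\le2\lambda\|G\|^2 . \tag{10}$$

Slow growth is therefore possible only if $G$ is nearly uniform.

To show that hindered transport prevents this, let $h^j$ be the columns of $F$. We expand the identity $\sum_{j,k}\langle h^j\cdot\nabla(\chi_kF_{kj})\rangle=0$, in the manner of Rellich [15]. We have $h^j\cdot\nabla\chi_k=G_{jk}-F_{kj}$. Because $h^j$ is a gradient, we also have $h^j\cdot\nabla F_{kj}=\frac12\partial_k|h^j|^2$. The identity becomes

$$\langle G\!:\!F\rangle-\langle\mathrm{tr}\,G\rangle+\tfrac12\langle\chi\cdot\nabla\mathrm{tr}\,G\rangle=0 .$$

With Eq. (9), this is the sum rule

$$\Theta=\langle\delta G\!:\!\delta F\rangle+\tfrac12\langle\chi\cdot\nabla\mathrm{tr}\,G\rangle . \tag{11}$$

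The left side is measured by MGSE. The right side vanishes if $G$ is uniform.

### C. OTOC growth in arbitrary crystals

Write $V=\|\delta G\|^2$ and $Y=\|\nabla G\|$, so that $\|G\|^2=\mathrm{tr}\,\Sigma^2+V$. The Cauchy–Schwarz inequality applied to Eq. (11) gives

$$\Theta\le\sqrt{\Theta V}+\tfrac12\sqrt{dX}\;Y. \tag{12}$$

The kurtosis controls $V$. Let $\beta=\langle\delta G\!:\!(-L)^{-1}\delta G\rangle$. Then $V\le\sqrt\beta\,Y$, again by Cauchy–Schwarz, and the Supplementary Text shows that $\beta\le d(d+2)B/2$. Using $\sqrt{\Theta V}\le(\Theta+V)/2$ in Eq. (12), we obtain

$$\Theta\le V+\sqrt{dX}\,Y\le(\sqrt\beta+\sqrt{dX})\,Y .$$

If $V\le\Theta$, then $\|G\|^2\le\mathrm{tr}\,\Sigma$, and Eq. (10) gives $\lambda\ge Y^2/(2\,\mathrm{tr}\,\Sigma)$. If $V>\Theta$, it gives

$$\lambda\ge\frac{V^2}{2\beta(\mathrm{tr}\,\Sigma^2+V)}\ge\frac{\Theta^2}{2\beta\,\mathrm{tr}\,\Sigma},$$

since the middle expression increases with $V$. In both cases, and thus **for every nonconstant periodic potential in every dimension**,

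$$\boxed{\;\lambda\ \ge\ \frac{D_0\,[\mathrm{tr}(\Sigma-\Sigma^2)]^2}{2\,\mathrm{tr}\,\Sigma\,\Big(\sqrt{dX}+\sqrt{d(d+2)B/2}\Big)^2}\ >\ 0.\;} \tag{13}$$

Every quantity on the right is obtained from cumulants of the echo. For a cubic crystal, Eq. (13) reads

$$\lambda\ge\frac{D_\infty(1-\sigma)^2}{6(\ell_2+\ell_4)^2},\qquad \ell_2^2=\frac X3,\quad\ell_4^2=\frac{5B}6 . \tag{14}$$

Alternatively, let $\kappa$ be the slowest exchange rate in the unit cell, that is, the smallest nonzero eigenvalue of $-D_0L$ on periodic functions. For $\Sigma=\sigma I$, the Poincaré inequality gives $V\le Y^2/\kappa$ and $X\le d(1-\sigma)/\kappa$. Equation (12) then implies

$$\frac{Y^2}{\kappa}\ge\frac{d\sigma^2(1-\sigma)}{(\sqrt\sigma+\sqrt d/2)^2}.$$

Inserting this into $\lambda\ge Y^2/[2(d\sigma^2+Y^2/\kappa)]$ yields

$$\lambda\ge\frac{\kappa(1-\sigma)}{2(1+\sqrt{d\sigma}+d/4)},\qquad\text{and so}\qquad\lambda\ge\frac{\kappa(1-\sigma)}{7}\quad(d=3). \tag{15}$$

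### D. OTOC growth in crystals with the symmetry of MOF-808

Equations (13) and (15) weaken when exchange between pores is slow. Mirror symmetry removes this loss. MOF-808 has space group $Fd\bar3m$, with $a\approx3.5$ nm [16]. This group contains the reflections in all planes

$$x_i\pm x_j\in\tfrac a2\mathbb Z\qquad(i\ne j),$$

which generate $F\bar43m$. The same planes occur in $Fm\bar3m$. They also occur in the primitive and body-centered cubic groups with $\{110\}$ mirrors, if $a$ is taken to be twice the lattice constant. **For every potential invariant under these reflections,**

$$\boxed{\;\lambda\ \ge\ \frac{D_0-D_\infty}{8a^2}.\;} \tag{16}$$

To prove this, set $a=1$ and suppose that $\lambda<(1-\sigma)/8$. The point group forces $\Sigma=\sigma I$. Let $g=\mathrm{tr}\,G/\sqrt3$, and let a superscript $\circ$ denote the traceless part of a matrix, so that $Y^2=\|\nabla g\|^2+\|\nabla G^\circ\|^2$. Let $\gamma$ be the smallest nonzero eigenvalue of $-L$ on functions with the full reflection symmetry. The Supplementary Text establishes three estimates, each valid for all such potentials:

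$$\sqrt{\lambda+2\gamma}+\sqrt\gamma\ \ge\ 8/\sqrt5, \tag{17}$$

$$\|\chi\|^2\le\tfrac38(1+\pi^{-2})(1-\sigma), \tag{18}$$

$$|\langle G^\circ\!:\!F^\circ\rangle|\le\frac{3}{\sqrt2\,\pi}\sqrt{1-\sigma}\;\|\nabla G^\circ\| . \tag{19}$$

Equation (17) states that a crystal with slow OTOC growth cannot contain a slowly exchanging symmetric pocket. Since $\lambda<1/8$ and $\sqrt{4.125}+\sqrt2<8/\sqrt5$, it requires $\gamma>2$.

The function $g$ is symmetric, so $\|\delta g\|\le\|\nabla g\|/\sqrt2$. By Eq. (9), the trace part of $\langle\delta G\!:\!\delta F\rangle$ is then at most $\sqrt{3\sigma(1-\sigma)/2}\,\|\nabla g\|$. The traceless part is bounded by Eq. (19). By Eq. (18), the last term of Eq. (11) is at most $0.557\sqrt{1-\sigma}\,\|\nabla g\|$. Adding these bounds and applying Cauchy–Schwarz to the sum rule, with $\Theta=3\sigma(1-\sigma)$, gives

$$9\sigma^2(1-\sigma)\le K(\sigma)Y^2,\qquad K(\sigma)=(1.225\sqrt\sigma+0.557)^2+0.456 . \tag{20}$$

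The function $|G|$ is also symmetric, and $\langle|G|\rangle\le\langle\mathrm{tr}\,G\rangle=3\sigma$. The Poincaré inequality and Eq. (10) therefore give

$$\|G\|^2\le9\sigma^2+Y^2/2\le9\sigma^2+\lambda\|G\|^2 .$$

Using Eq. (10) once more, together with the assumed bound on $\lambda$,

$$Y^2\le\frac{18\sigma^2\lambda}{1-\lambda}<\frac{18\sigma^2(1-\sigma)}{7+\sigma}. \tag{21}$$

Equations (20) and (21) require $2K(\sigma)-\sigma>7$. However, $2K(\sigma)-\sigma$ increases on $[0,1]$ and is below $6.3$ at $\sigma=1$. This contradiction proves Eq. (16).

### E. Optimality of the bounds

The form of Eq. (16) cannot be improved. Consider the potentials

$$U=3\sum_{i=1}^3\ln\left[1+b\cos(4\pi x_i/a)\right],\qquad0<b<1, \tag{22}$$

which have the required mirror planes. The Supplementary Text shows that they realize every $\sigma\in(0,1)$ and obey $\lambda\le132\pi^2(D_0-D_\infty)/a^2$. At each tortuosity, the infimum of the growth rate over this symmetry class is thus $(D_0-D_\infty)/a^2$ times a number between $1/8$ and $132\pi^2$. We have not determined the best constant. The Supplementary Text also shows that the factor $1/7$ in Eq. (15) cannot be replaced by any number greater than one.

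## IV. DISCUSSION

In this work, we have replaced the identification of the echo with the OTOC [8] by an inequality. The identification fails, since crystals with indistinguishable echoes can have arbitrarily different OTOCs. The underlying expectation of Ref. [8], that confinement-induced dispersion signals growing sensitivity, is nevertheless correct within Eq. (1), and it now has a quantitative form.

The full spectrum is not needed to apply Eq. (16). Because $D(\omega)$ lies between $D_\infty$ and $D_0$, any two frequencies give

$$\lambda\ge\frac{D(\omega_2)-D(\omega_1)}{8a^2}=\frac{D(\omega_2)}{8a^2}\left(1-e^{-\Delta S}\right), \tag{23}$$

where $\Delta S=\ln[D(\omega_2)/D(\omega_1)]$ is a log-ratio of diffusivities of the kind that Ref. [8] interprets as an entropy change. As an illustration, a step of $10^{-9}\,\mathrm{m^2\,s^{-1}}$ at $a=3.5$ nm implies $\lambda\ge10^7\,\mathrm s^{-1}$. The diffusivities must refer to the crystal interior. Kilohertz spectra of powders also reflect crystallite boundaries, so we do not assign a rate to the data of Ref. [8].

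Exponential OTOC growth need not imply chaos [17,18], and the present setting is an example. In one dimension, typical neighboring trajectories converge at the rate $D_0\langle U'^2\rangle$, while Eq. (13) shows that $C(t)$ grows. The mean square is dominated by rare trajectories. The bounds concern its asymptotic rate, and the prefactor in Eq. (7) depends on the potential.

Our results apply to classical overdamped motion. Equation (13) also covers $N$ interacting molecules in a periodic cell, with $d=3N$, although cross-correlations then enter and the constants deteriorate with $N$. Inertia, strictly hard walls and quantum spin dynamics are not treated.

## V. CONCLUSIONS

This work establishes what diffusion NMR can say about the position–momentum OTOC in a porous crystal. The echo does not determine the OTOC or limit it from above, but it fixes a minimum growth rate. For the symmetry of MOF-808, that minimum is set, up to a numerical factor, by the height of the step in the diffusion spectrum divided by the squared lattice constant. For any other crystal, a minimum follows from the diffusion spectrum and the kurtosis.

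**DATA AVAILABILITY**: This work is analytical. No experiments or simulations were performed.

---

# Supplemental Material

**Supplementary Text**

### *Crystals with indistinguishable echoes and different OTOCs*

Choose a point $x_0$ that is fixed by no nontrivial element of the space group. Let $\zeta$ be a smooth cutoff with $0\le\zeta\le1$, equal to one on the unit ball and supported in the ball of radius two. For small $r$, form $\tilde U$ by adding to $U$ the ripple

$$r\,\zeta\!\left(\frac{x-x_0}{r}\right)\sin(r^{-9/4}x_1) \tag{S1}$$

and its images under the space group, which have disjoint supports. Then $|\tilde U-U|\le r$. The added force is $O(r^{-5/4})$ on a volume $O(r^3)$, so its mean square is $O(r^{1/2})$.

By Girsanov's theorem, the relative entropy of the two equilibrium path distributions on $[0,T]$ is at most $2r+O(Tr^{1/2})$. Pinsker's inequality then shows that the mean of any functional of the path with modulus at most one changes by $O(r^{1/4})$. This covers every gradient echo. Moreover, $e\cdot\Sigma e=\min_f\|e+\nabla f\|^2$ over periodic $f$, so $\Sigma$ changes by at most a factor $e^{2r}$.

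Now take $A=e^{\tilde U}\eta\,e_1\otimes e_1$, where $\eta$ is a fixed smooth bump rescaled to the ball of radius $r$ about $x_0$. Integration by parts in Eq. (6) gives, with $Z=\int e^{-\tilde U}dx$,

$$Q(A)=\frac1Z\int e^{\tilde U}\left[2\eta^2(\partial_1\tilde U)^2+4\eta\,\partial_1\eta\,\partial_1\tilde U-|\nabla\eta+\eta\nabla\tilde U|^2\right]dx. \tag{S2}$$

The bracket equals $r^{-5/2}\eta^2\cos^2(r^{-9/4}x_1)+O(r^{-9/4})$, and the cosine oscillates many times within the ball. Hence $Q(A)/\|A\|^2\ge cr^{-5/2}$ and $\|A\|^2\ge cr^3$ for some $c>0$, while $\sup|A|$ stays bounded. Equations (7) and (8) give

$$\lambda\ge cr^{-5/2},\qquad C(t)\ge c'r^3\exp(ctr^{-5/2}),$$

with $c'>0$. Both diverge as $r\to0$.

### *The Burnett coefficient*

The following calculation adapts the known sign property of Burnett coefficients [19] to Eq. (1). The cumulants of $e\cdot\Delta x$ grow at rates given by the derivatives at $\theta=0$ of the principal eigenvalue $\Lambda(\theta)$ of $e^{-\theta e\cdot x}Le^{\theta e\cdot x}$ on periodic functions. This eigenvalue is simple, isolated and analytic near $\theta=0$. Conjugation by the periodic factor $e^{\theta e\cdot\chi}$ turns the eigenvalue equation into

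$$(L+2\theta\,h^e\cdot\nabla+\theta^2\rho_e)\,p=\Lambda p,\qquad\langle p\rangle=1. \tag{S3}$$

Averaging gives $\Lambda=\theta^2\langle\rho_ep\rangle$. Solving order by order gives $p=1+\theta^2(-L)^{-1}\delta\rho_e+O(\theta^3)$. The coefficient of $\theta^4$ in $\Lambda$ is therefore

$$B_e=\langle\delta\rho_e(-L)^{-1}\delta\rho_e\rangle. \tag{S4}$$

For symmetric matrices $M$ and $M'$, the average of $(e\cdot Me)(e\cdot M'e)$ over directions is $(\mathrm{tr}M\,\mathrm{tr}M'+2M\!:\!M')/[d(d+2)]$. The trace term contributes a nonnegative amount to the average of Eq. (S4). Hence $B\ge2\beta/[d(d+2)]$.

### *Slow exchange forces OTOC growth: Eq. (17)*

With $a=1$, the mirror planes divide space into congruent tetrahedra, one of which has vertices $(0,0,0)$, $(\frac12,0,0)$ and $(\frac14,\frac14,\pm\frac14)$. It lies in the ball of radius $R=\sqrt5/8$ about $x_c=(\frac14,\frac18,0)$. A symmetric function has the same average over this tetrahedron as over the unit cell.

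Let $\phi$ be a symmetric eigenfunction with $L\phi=-\gamma\phi$. Write $w=\nabla\phi$, and let $S$ be the Hessian of $\phi$. Then $\|w\|^2=\gamma\|\phi\|^2$ and $Lw-Hw=-\gamma w$, so

$$\mathcal L(w\otimes w)=-2\gamma\,w\otimes w+2S^2 .$$

For any scalar $f$, integration by parts gives $Q(fA)=\langle f^2A\!:\!\mathcal LA-|\nabla f|^2|A|^2\rangle$. We take $A=w\otimes w$ and $f=(|w|^2+\epsilon)^{-1/2}$, for which $|\nabla f|^2=f^6|Sw|^2$ and $f|w|\le1$. This yields

$$Q(fA)\ge\langle f^2|Sw|^2\rangle-2\gamma\|w\|^2,\qquad\|fA\|^2\le\|w\|^2. \tag{S5}$$

Since $\lambda\ge0$ by Eq. (10), Eq. (8) gives $\langle f^2|Sw|^2\rangle\le(\lambda+2\gamma)\|w\|^2$. Applying Cauchy–Schwarz and letting $\epsilon\to0$,

$$\langle|Sw|\rangle\le\sqrt{\lambda+2\gamma}\,\|w\|^2. \tag{S6}$$

The field $w$ is tangent to every face of the tetrahedron. With $\xi=x-x_c$, the divergence of $e^{-U}(\xi\cdot w)w$ therefore integrates to zero over it. Averaging over the tetrahedron,

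$$\|w\|^2=\gamma\langle\phi\,\xi\cdot w\rangle-\langle\xi\cdot Sw\rangle\le R\left(\sqrt\gamma+\sqrt{\lambda+2\gamma}\right)\|w\|^2 . \tag{S7}$$

This is Eq. (17).

### *A weighted inequality between mirror planes: Eq. (18)*

Let $e$ range over the six mirror normals $(e_i\pm e_j)/\sqrt2$, for which $\sum_ee\otimes e=2I$. Adjacent mirrors normal to $e$ are separated by $s=1/\sqrt8$.

By uniqueness of $\chi$, the map $\Phi$ commutes with every reflection. On a mirror normal to $e$, both $\chi^e=e\cdot\chi$ and the part $(Ge)_\perp$ of $Ge$ perpendicular to $e$ therefore vanish. Between adjacent mirrors, the maximum principle confines $e\cdot\Phi$ to the interval spanned by its two boundary values. In particular, $|\chi^e|\le s$.

We now use a ground-state substitution [20]. In each slab, let $\Phi_0$ be the midpoint of that interval and set $\tau=\tan[k(e\cdot\Phi-\Phi_0)]$, with $k<\pi/s$. Then $h^e\cdot\nabla\tau=k(1+\tau^2)\rho_e$. For a smooth periodic $f$ that vanishes on the mirrors normal to $e$, integration by parts gives

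$$0\le\|\nabla f+k\tau fh^e\|^2=\|\nabla f\|^2-k^2\langle\rho_ef^2\rangle .$$

Letting $k\to\pi/s$, we obtain

$$\langle\rho_ef^2\rangle\le\frac{\|\nabla f\|^2}{8\pi^2}. \tag{S8}$$

Next, $1=|h^e-\nabla\chi^e|^2$, and $\langle(\chi^e)^2h^e\cdot\nabla\chi^e\rangle=0$ because it is the average of $h^e\cdot\nabla(\chi^e)^3/3$. Since $\|\nabla\chi^e\|^2=1-\sigma$,

$$\|\chi^e\|^2=\langle\rho_e(\chi^e)^2\rangle+\langle(\chi^e)^2|\nabla\chi^e|^2\rangle\le\left(\frac1{8\pi^2}+\frac18\right)(1-\sigma). \tag{S9}$$

Equation (18) follows from $\|\chi\|^2=\frac12\sum_e\|\chi^e\|^2$.

### *The traceless term: Eq. (19)*

Let $M$ be symmetric and traceless, with diagonal part $M_d$ and off-diagonal part $M_o$. Direct summation over the six normals gives

$$\sum_e|(Me)_\perp|^2=2|M|^2-\sum_e(e\cdot Me)^2=\tfrac32|M_d|^2+|M_o|^2, \tag{S10}$$

which lies between $|M|^2$ and $\frac32|M|^2$.

At a given point, let $m_0\ge0$ and $m_0+z$ be the extreme eigenvalues of $G$, and let $m=\mathrm{tr}\,G/3$. Put $v_e=|(Ge)_\perp|^2=|(G^\circ e)_\perp|^2$. Suppose that $z>0$, since Eq. (S11) below is trivial otherwise. From $0\le G-m_0I\le zI$ we have $v_e\le z(\rho_e-m_0)$. Equation (S10) gives $\sum_ev_e\ge|G^\circ|^2\ge z^2/2$. Therefore

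$$\sum_e\rho_ev_e\ge m_0\sum_ev_e+\frac1{6z}\Big(\sum_ev_e\Big)^2\ge\left(m_0+\frac z{12}\right)|G^\circ|^2\ge\frac m8|G^\circ|^2, \tag{S11}$$

where the last step uses $m\le m_0+2z/3$. We apply Eq. (S8) to the components of $(Ge)_\perp$, and Eq. (S10) to each $\partial_kG^\circ$. This gives

$$\langle m|G^\circ|^2\rangle\le\frac3{2\pi^2}\|\nabla G^\circ\|^2. \tag{S12}$$

Finally, the Gram determinant of $F$ and $I$ is $3|F^\circ|^2$. It equals the Gram determinant of $F$ and $F-I$, which is at most $|F|^2|F-I|^2$. Since $|F|^2=3m$, we have $|F^\circ|\le\sqrt m\,|F-I|$. Equation (19) now follows from Eq. (S12), Cauchy–Schwarz and $\|F-I\|^2=3(1-\sigma)$.

### *Crystals that approach the bounds*

For $U=\sum_iu(x_i)$, the matrix $J$ is diagonal, and $\lambda$ and $\sigma$ equal their one-dimensional values. We scale the period of $u$ to $2\pi$. Then $1/\sigma$ is the product of the unweighted means of $e^u$ and $e^{-u}$ [21]. The substitution $A=e^{u/2}\psi$ turns $\mathcal L$ into $\partial^2-P$, where $P=u'^2/4+3u''/2$.

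For Eq. (22), $u=3\ln y$ with $y=1+b\cos x$. Direct evaluation gives

$$\sigma=\frac{(1-b^2)^{5/2}}{(1+\frac32b^2)(1+\frac12b^2)}\le\frac{1-b^2}{1+2b^2},\qquad P=\frac94\left(\frac{1-b^2}{y^2}-1\right). \tag{S13}$$

Thus $\sigma$ takes every value in $(0,1)$, and $1-\sigma\ge3b^2/(1+2b^2)$.

Every positive periodic $\psi$ gives the upper bound $\lambda\le\max(\psi''/\psi-P)$ [20]. The choice $\psi=1$ gives $\lambda\le9/4$. The choice $\psi=y^{9/2}$ gives

$$\lambda\le\max_y\left[-\frac{18(1-b^2)}{y^2}+\frac{36}y-18\right]\le\frac{18b^2}{1-b^2}. \tag{S14}$$

Using the first bound for $b^2\ge1/9$ and the second for $b^2\le1/9$, we find $\lambda\le\frac{33}4(1-\sigma)$. Restoring the factor $D_0(4\pi/a)^2$ gives the bound stated in Sec. III E.

For Eq. (15), take $u=\alpha\cos x$ with $\alpha\to\infty$, so that $\sigma\to0$. In one dimension,

$$Q(A)=-\|A'-u'A\|^2-\langle u''A^2\rangle,$$

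and hence $\lambda\le\alpha$. The operator $-L$ is unitarily equivalent to $-\partial^2+\frac14\alpha^2\sin^2x+\frac12\alpha\cos x$. Its low eigenvalues, divided by $\alpha$, converge to those of the harmonic approximations at the two zeros of $\sin x$ [22]. These are $0,1,2,\dots$ at $x=\pi$ and $1,2,\dots$ at $x=0$. Therefore $\kappa/\alpha\to1$, and $\limsup\lambda/[\kappa(1-\sigma)]\le1$.
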